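# Single-vortex chain writing and deterministic reversal seeding in artificial spin-vortex ice via anhysteretic field control

Claude

*Autonomous unpublished manuscript*

## Abstract

Vortices can be written locally in artificial spin-vortex ice (ASVI) and used to seed reversal. However, single-vortex writing relies on an unreliable scanning tip, and switching-field disorder decides how far a seeded avalanche runs. Here we give uniform-field protocols that address both problems, and prove that they work in a threshold model with untruncated magnetostatic interactions. One optically prepared seed produces two reversed chains of exactly 2n+1 nanoislands, for any chosen n. This holds for every arrangement of switching fields within a known interval, which may be much wider than the coupling field. A further ramp writes a single-vortex chain between the reversed chains, with a failure probability exponentially small in the ramp length. We verify the required stray-field inequality for a published ASVI geometry. The work is analytical, and no experiments or simulations are reported.

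## 1 Introduction

Artificial spin ices are arrays of interacting nanomagnets whose microstates can be imaged directly [1]. In ASVI, some nanoislands are wide enough to hold a vortex as well as a macrospin. Field cycling gradually traps these islands in single-vortex states at random positions, and the neighbouring narrow islands supply a reconfigurable bias field [2]. Trapping by field cycling also occurs in cobalt-based arrays [3].

Holder et al. [4] brought local control to ASVI. A laser wrote double-vortices, succeeding on 200 of 311 favourably oriented islands at ±45° polarisation in their Array 1. A magnetic tip wrote single-vortices, although attempts often failed. A weak field converted double-vortices into reversed macrospins and once produced a 17-island avalanche. Repeat experiments gave no further large avalanches.

This is expected when switching fields are disordered, since one-dimensional avalanches stop at hard islands [5]. The closest existing method for controlled growth is astroid clocking, which addresses sublattices in turn with pulses of fixed amplitude [6,7]. There too, fronts stick at hard islands and advance several sites at soft ones, and domains nucleate without a seed [7].

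Our approach combines sublattice addressing [6] with a classical property of anhysteretic magnetisation: a slowly decaying alternating field leaves a symmetric bistable element aligned with its static field, whatever its coercivity [8]. Decaying fields are widely used to demagnetise artificial spin ice [9], although disorder obstructs field-driven ordering there [10]. Oscillating fields have also been used to clock nanomagnet logic [11].

Here we show that biased ramps, applied to one sublattice at a time, give exact seeded growth and site-selective vortex writing. ASVI presents two obstacles to this. The wide islands trap vortices at random when cycled, so we move the signal into the narrow rows. The long-range stray field changes throughout a ramp, so we bound it over all microstates.

## 2 Results and Discussion

### Artificial spin-vortex ice model

Island centres occupy a finite rectangle of sites (x,y) on a square grid of spacing d. Sublattice A, with x+y even, lies along (1,1). Sublattice B lies along (1,−1). Rows with even y are wide and rows with odd y are narrow. A macrospin has s = ±1, the sign of its x-component, and a single-vortex has s = 0.

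We use the dumbbell model [12]. An island of length ℓ carries end charges ±sq, and responds to the axial field averaged over its length. We take the nominal geometry of the large-area Array 5 of ref. [4]: ℓ = 600 nm, d = 800/√2 nm, thickness 20 nm, and widths 125 and 200 nm.

Put λ = 3/4 and G(x,y) = (x²+y²)^(−1/2). An island at displacement (x,y) contributes an axial field b s k, where b = μ₀q/(4πdℓ) and

$$k_\perp=G(x+\lambda,y)+G(x-\lambda,y)-G(x,y+\lambda)-G(x,y-\lambda),$$

$$k_\parallel=G(x+\lambda,y+\lambda)+G(x-\lambda,y-\lambda)-2G(x,y).\tag{1}$$

These apply to A–B and A–A pairs respectively. For B–B pairs, replace y by −y in $k_\parallel$. A saturation magnetisation of 800 kA/m gives $b_n=0.589$ mT for narrow islands and $b_w=0.943$ mT for wide islands.

The nearest-neighbour coupling is $J=k_\perp(1,0)=-k_\perp(0,1)=104/35$. In Methods we prove that

$$T_\perp=\sum_{\substack{x\text{ odd},\ y\text{ even}\\(x,y)\ne(\pm1,0)}}|k_\perp|<1.11,\qquad T_\parallel=\sum_{\substack{x,y\text{ even}\\(x,y)\ne(0,0)}}|k_\parallel|<1.09.\tag{2}$$

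Hence $J-T_\perp-T_\parallel>0.77$. We also need the absolutely convergent sums

$$S_\perp=\sum_{x\text{ odd},\ y\text{ even}}k_\perp,\qquad S_\parallel=\sum_{x,y\text{ odd}}k_\parallel .$$

The dynamics obey three rules.

- **R1.** A pulse rises from zero along one sublattice axis, is held until switching stops, and is removed. It changes only islands of that sublattice, and only towards the applied field. The order of switching is arbitrary.
- **R2.** A narrow island i is a macrospin. It reverses when the total axial field opposing it reaches its switching field $c_i$.
- **R3.** A wide island has |s| ≤ 1. Whenever the applied axial field has magnitude at least $H_w$, the island is a macrospin along that field, and it stays so as the pulse is removed. Its behaviour is otherwise unrestricted, so vortex trapping is allowed.

Each island may also feel an arbitrary, time-dependent error field of magnitude at most ε. This covers small coupling errors and threshold fluctuations. It also covers the effect of the boundary on *interior* islands, meaning those at least D sites from it. For D = 100 the boundary contributes less than 0.05 mT (Methods).

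### Anhysteretic control of narrow nanoislands

Let $g_i$ be the field on narrow island i from the parallel wide islands when all of them have s = +1. Let $\Gamma_i$ be the same sum taken with absolute values. Suppose the effective thresholds $\theta_i=c_i-g_i$ lie in a known interval $[\theta_-,\theta_+]$ of width W. Their individual values need not be known.

A *ramp* with bias β and margin Δ consists of $M=\lfloor W/(2\Delta)\rfloor+2$ pulses with peaks

$$H_j=\beta+\sigma_ju_j,\qquad u_j=\theta_++(3-2j)\Delta,\qquad j=1,\dots,M.\tag{3}$$

The signs $\sigma_j$ alternate, and $\sigma_M=-1$. We require

$$\theta_--\Delta-|\beta|\ \ge\ H_w+\max_i(\Gamma_i-g_i).\tag{4}$$

This condition asks for a sufficient gap between wide-island saturation and narrow-island switching. It places no restriction on W.

**Lemma.** *Let $f_i$ be the stray and error field on an addressed narrow island, omitting the contribution of the parallel wide islands. Suppose that (4) holds and that $\tau(f_i+\beta)\ge\Delta$ throughout the ramp, where τ = ±1. Then the island ends with s = τ, whatever its initial state and threshold. All addressed wide islands end with s = −1.*

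The parallel wide islands are strongly coupled to island i, but they are saturated at every peak. Their field therefore reverses with the pulse and acts only as a shift in switching field, to which the ramp is insensitive.

### Deterministic seeding of reversal

Saturate the array at s = +1. Write double-vortices on wide B islands and convert them with a weak opposing field, as in ref. [4]. We call a wide B island with s = −1 a *seed*.

Choose a margin satisfying

$$0<\Delta\le b_n(J-T_\perp-T_\parallel)-\varepsilon.\tag{5}$$

We use three ramps.

| Ramp | Bias β | An addressed narrow island ends at +1 exactly when |
|---|---|---|
| Transfer | $Jb_w-b_nS_\perp$ | a vertical neighbour is a seed |
| Grow | $Jb_n-b_wS_\perp$ | at least one horizontal neighbour is +1 |
| Shrink | $-Jb_n-b_wS_\perp$ | both horizontal neighbours are +1 |

The transfer ramp is applied once, along A. Later ramps alternate between the axes, beginning with B.

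**Theorem 1.** *Assume R1–R3, condition (5), and condition (4) for each bias used. Initially let all narrow islands and all wide B islands be +1, apart from an arbitrary set of seeds. Then every interior narrow island obeys the table.*

*In particular, apply the transfer ramp and n ≥ 1 grow ramps. Every wide island ends at −1. A narrow island (x,y) at least D+n sites from the boundary ends at +1 if and only if there is a seed at $(x_0,y\pm1)$ with $|x-x_0|\le n$.*

The first two ramps invert the background, and the chains then advance through it by one island at each end per ramp. One seed gives two chains of exactly 2n+1 islands, each containing 2n type-1 vertices. No unseeded chain appears in the region covered by the theorem.

For ε = 0.1 mT we may take Δ = 0.35 mT. An illustrative spread W = 10 mT is almost six times the nearest-neighbour field $Jb_n=1.75$ mT, and needs 16 pulses per ramp. Two chains of 201 islands then take 1616 pulses.

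Protocols of a single polarity, such as the seeding pulse of ref. [4], cannot match this within the threshold model. Take ε = 0. Let $v_i$ be the largest opposing field that such a protocol produces at island i while the array remains saturated. Let K bound the extra field available from switched islands. Stability without a seed requires $c_i>v_i$, while reversal with a seed requires $c_i\le v_i+K$.

For independent thresholds uniform over a width W, both conditions hold on n prescribed islands with probability at most $(K/W)^n$. This is exponentially small once W > K. Theorem 1 instead holds for every realisation.

### Rejection of false seeds

A few islands in ref. [4] switched without being written. Such islands may act as false seeds. Likewise, a vortex left on a wide B island may cause either of its vertical neighbours to be set to +1 by the transfer ramp. Growth and shrinkage implement the dilation and erosion operations of mathematical morphology [13], so they can filter out these errors.

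Call a narrow A island that is +1 after transfer a *marker*. For an integer h ≥ 0, divide the markers in each row into maximal groups whose consecutive separations are at most 2h+2.

**Corollary.** *Apply h grow ramps, then h+r shrink ramps, then n ≥ 1 grow ramps. At distances of at least D+2h+r+n from the boundary, the narrow islands at +1 are as follows. A group with end markers $x_L\le x_R$ contributes the interval $[x_L+r-n,\ x_R-r+n]$ if $x_R-x_L\ge2r$, and contributes nothing otherwise.*

For r ≥ 1, isolated false seeds vanish. A written line still acts as one group if it has at most h consecutive failed writes. No imaging is needed.

### Field-driven writing of single-vortex chains

The reversed chains can now act as a template for vortex writing. We add one rule, which idealises the trapping seen in refs. [2,3].

- **R4.** A wide macrospin leaves its state when the opposing axial field reaches $c_i$. It becomes a reversed macrospin or a single-vortex. The vortex outcome has probability at least η > 0, conditional on the entire past. A single-vortex persists until the axial field magnitude reaches $a_i>c_i$, when it becomes a macrospin along the field.

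After the growth of Theorem 1, apply one strong positive pulse along A, setting every A island to +1. The template survives on the narrow B islands.

Define $\rho=b_nT_\perp+b_wT_\parallel+\varepsilon$. Suppose that, for some ξ > 0, the wide A islands satisfy

$$2\rho+\xi\ \le\ a_i-c_i\ \le\ 8Jb_n-2\rho-\xi.\tag{6}$$

This constrains only the gap between each island's two thresholds. With ε = 0.1 mT and ξ = 0.4 mT, it allows any gap between 4 and 10 mT, chosen separately for each island.

Let $a_+$ be an upper bound on the $a_i$, and let $c_-$ be a lower bound on the wide-island $c_i$. For an integer m ≥ 1, apply alternating pulses $\beta_V+\sigma_ju_j$ along A, with $\sigma_1=+1$ and

$$\beta_V=2Jb_n+b_wS_\perp-b_nS_\parallel,\qquad u_j=a_+-(j-1)\nu,\qquad \nu=\frac{\xi}{m+1}.\tag{7}$$

Stop after the first pulse with $u_j<c_-$.

**Theorem 2.** *Assume the hypotheses of Theorem 1, together with R4 and (6). Suppose the pulses (7) have signs $\sigma_j$ and switch no narrow island. Consider a wide A island more than D+n sites from the boundary.*

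1. *If both its vertical neighbours are +1, it ends as a single-vortex with probability at least $1-(1-\eta)^m$.*
2. *If both are −1, it ends as a +1 macrospin with certainty.*

For one seed and even n, the first case covers n consecutive A islands in the seed's own row. By the union bound, all n become vortices with probability at least $1-n(1-\eta)^m$. The only wide A islands in the region left unspecified are those directly alongside the chain, in the two adjacent wide rows.

For an illustrative η = 0.02, taking m = 700 gives an error below 10⁻⁶ per island. A 100-vortex chain is then complete with probability above 0.9999. The cost is about 1750 pulses per millitesla of ramp.

The selectivity arises because the bias cancels the static field on a target island. For part of the ramp, that island is reversed repeatedly by pulses too weak to destroy a vortex. On an island of the second kind the field is offset, so any pulse that disturbs it is followed by one that saturates it.

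## 3 Conclusions

Within the stated model, one optically prepared seed and a sequence of uniform fields produce reversed chains of any prescribed odd length of at least three. They also produce a single-vortex chain with arbitrarily small error and without a scanning tip. Switching-field disorder increases the number of pulses required but does not limit the chain length.

These are predictions with definite experimental requirements. Rule R1 requires islands to withstand the largest pulse when it is applied transversely, which will cap the usable spread W. Conditions (4) and (6) and the probability η must be measured for easy-axis fields.

The margin also depends on the axial field average of the dumbbell model. That average is 2.8 mT for a wide nearest neighbour, whereas the field at the island centre is 1.6 mT. Disorder in the couplings is tolerated only through ε. Theorem 1 allows up to about 0.45 mT, roughly 5% of the combined strength of the four perpendicular nearest-neighbour bonds. This is tighter than the dimensional scatter reported in ref. [4], so we do not claim that those samples meet the hypotheses.

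Vortex chirality and the two flanking rows remain uncontrolled, and the protocols are not field-free. They need only a two-axis electromagnet in addition to the writing laser. A direct first test is the predicted chain length of 2n+1 after n grow ramps.

## 4 Methods

### Proof of the lemma

By (3), $u_j\ge u_M\ge\theta_--\Delta$. Condition (4) then shows that $H_j$ has sign $\sigma_j$ and that

$$|H_j|\ge H_w+\Gamma_i-g_i.$$

Every peak therefore saturates the addressed wide islands, and the last leaves them at −1.

Consider the total field on island i in the direction $\sigma_j$ during pulse j. While the applied magnitude is at least $H_w$, the parallel wide islands contribute exactly $g_i$. At other times, they and the applied field together contribute at most $H_w+\Gamma_i\le|H_j|+g_i$. The total is thus at most

$$u_j+\sigma_j(f_i+\beta)+g_i,$$

with equality at the peak. It follows that:

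- a pulse along τ leaves the island at τ whenever $u_j+\Delta\ge\theta_i$;
- a pulse against τ can reverse the island only if $u_j-\Delta\ge\theta_i$.

One of the first two pulses is along τ. Both satisfy $u_j+\Delta\ge\theta_+$, so the island reaches τ.

Suppose a later pulse j reverses it. Then j < M, because $u_M-\Delta<\theta_-$. The next pulse satisfies $u_{j+1}+\Delta=u_j-\Delta\ge\theta_i$, and so restores it. ∎

### Proof of Theorem 1 and the corollary

Seen from a narrow island, the other islands fall into four classes according to the parity of their displacement:

- (odd, even): perpendicular and narrow;
- (even, odd): perpendicular and wide;
- (even, even): parallel and narrow;
- (odd, odd): parallel and wide.

The last class is excluded from $f_i$. By R1, the perpendicular islands are fixed during a ramp. We use $k_\perp(y,x)=-k_\perp(x,y)$, and write $s_l,s_r,s_u,s_d$ for the left, right, upper and lower neighbours.

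During transfer, all perpendicular narrow islands are +1 and contribute $b_nS_\perp$. Hence

$$f_i+\beta=Jb_w(1-s_u-s_d)+E,\qquad |E|\le b_wT_\perp+b_nT_\parallel+\varepsilon .$$

The first term equals $-Jb_w$ if $s_u=s_d=1$. It is at least $Jb_w$ if either neighbour is a seed. Since $b_w\ge b_n$ and $J>T_\perp$, condition (5) gives $Jb_w-|E|\ge\Delta$. The lemma yields the transfer rule. The bound on E uses only |s| ≤ 1, so a leftover vortex affects the outcome only at its two vertical neighbours.

During each later ramp, the perpendicular wide islands are all −1, because the preceding ramp addressed them. They contribute $+b_wS_\perp$. Hence

$$f_i+\beta=Jb_n(s_l+s_r\pm1)+E,\qquad |E|\le b_n(T_\perp+T_\parallel)+\varepsilon,$$

with the upper sign for growth and the lower for shrinkage. The bound holds in every configuration, including those reached partway through a pulse. The integer $s_l+s_r\pm1$ is odd, so $f_i+\beta$ has its sign and has magnitude at least Δ. The lemma yields the other two rules.

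By induction, after j grow ramps a marker at $x_0$ has become the run $\{x_0-j,\ x_0-j+2,\dots,x_0+j\}$ on the sublattice just addressed. Several markers give the union of their runs. The runs for j = n and j = n−1 together fill $[x_0-n,x_0+n]$.

Each grow or shrink update depends only on horizontal neighbours. Errors originating outside the interior therefore move inward by at most one site per ramp. This proves Theorem 1.

For the corollary, two consecutive markers lie in the same maximal run after h grow ramps exactly when their separation is at most 2h+2. A group therefore gives one run with ends $x_L-h$ and $x_R+h$. Each shrink ramp moves both ends of every maximal run inward by one site, and deletes any run consisting of a single island. After h+r shrink ramps, the run survives exactly when $x_L+r\le x_R-r$, and these are its ends. The final growth gives the stated interval. ∎

### Proof of Theorem 2

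During the writing ramp, the wide B islands are −1, the narrow A islands are +1, and the narrow B islands hold the template. On a wide A island, the first two classes contribute $-b_wS_\perp+b_nS_\parallel$. Its total stray and error field $F_i$ therefore satisfies

$$F_i+\beta_V=Jb_n(2-s_u-s_d)+E,\qquad |E|\le\rho,$$

whatever the other wide A islands do.

**Case 1: $s_u=s_d=+1$.** At peak j, the field along the pulse lies in $[u_j-\rho,\ u_j+\rho]$. By (6), the interval $[c_i+\rho,\ a_i-\rho)$ has length at least (m+1)ν. The ramp crosses this whole interval, so at least m+1 consecutive amplitudes lie in it.

Each of these pulses forces an opposed macrospin to leave its state. Neither they nor any later pulse can destroy a vortex on this island. After the first of them, the island is either a vortex or aligned with that pulse. Until a vortex forms, each of the next m pulses forces a departure, which traps a vortex with conditional probability at least η. The failure probability is therefore at most $(1-\eta)^m$.

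**Case 2: $s_u=s_d=-1$.** Now $F_i+\beta_V\ge\Lambda$, where $\Lambda=4Jb_n-\rho>0$. The island starts at +1.

If it leaves that state during a negative pulse j, then $u_j-\Lambda\ge c_i$. In particular $u_j>c_-$, so a positive pulse follows. At its peak, the field is at least

$$u_j-\nu+\Lambda\ \ge\ c_i+2\Lambda-\nu\ \ge\ a_i,$$

by (6) and ν ≤ ξ. This restores +1 from either a vortex or a reversed macrospin. ∎

### Stray-field sums

Divide the displacements into square shells with $p=\max(|x|,|y|)$. Direct substitution in (1) gives all terms of (2) with p ≤ 4.

| Kernel | Displacement | Multiplicity | Value |
|---|---|---|---|
| ⊥ | (1,2) | 4 | −0.09401 |
| ⊥ | (3,0) | 2 | 0.06435 |
| ⊥ | (3,2) | 4 | 0.01407 |
| ⊥ | (1,4) | 4 | −0.02154 |
| ⊥ | (3,4) | 4 | −0.00381 |
| ∥ | (2,0) | 4 | 0.03682 |
| ∥ | (2,2) | 2 | 0.11571 |
| ∥ | (2,−2) | 2 | −0.04502 |
| ∥ | (4,0) | 4 | 0.00776 |
| ∥ | (4,2) | 4 | 0.02216 |
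| ∥ | (4,−2) | 4 | −0.00873 |
| ∥ | (4,4) | 2 | 0.01288 |
| ∥ | (4,−4) | 2 | −0.00606 |

Allowing for rounding, the absolute sums are below 0.6626 for ⊥ and 0.6614 for ∥.

For p ≥ 5, use polar coordinates (R,φ), with R ≥ p. The Legendre expansion of G, together with $|P_j|\le1$, gives

$$\left|k_\perp-\frac{3\lambda^2\cos2\varphi}{R^3}\right|\le\frac{4\lambda^4}{R^3(R^2-\lambda^2)}\le\frac{1.30}{p^5},$$

$$\left|k_\parallel-\frac{\lambda^2(1+3\sin2\varphi)}{R^3}\right|\le\frac{8\lambda^4}{R^3(R^2-2\lambda^2)}\le\frac{2.66}{p^5}.$$

Put $t=\min(|x|,|y|)/p$.

**Perpendicular islands.** The leading term has magnitude

$$\frac{3\lambda^2(1-t^2)}{p^3(1+t^2)^{5/2}}\le\frac{3.27\lambda^2(1-t)}{p^3}.$$

The constant follows by maximising $3(1+t)(1+t^2)^{-5/2}$, which peaks at $t=(\sqrt{41}-5)/8$. Either perpendicular parity class has 2p sites on shell p. Their values of 1−t sum to p when p is even, and to p+1/p when p is odd. The absolute sum over the shell is therefore at most

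$$\frac{3.27\lambda^2(p+1/p)}{p^3}+\frac{2.60}{p^4}<\frac{2.02}{p^2}.\tag{8}$$

**Parallel islands.** Pair (x,y) with (x,−y). The mean of $|1\pm3\sin2\varphi|$ is $\max(1,3|\sin2\varphi|)$. The mean magnitude of the leading term is thus

$$\frac{\lambda^2}{p^3}\,\frac{\max\{1,\ 6t/(1+t^2)\}}{(1+t^2)^{3/2}}\le\frac{1.72\lambda^2}{p^3},$$

with the maximum at t = 1/2. Shell p has 4p parallel sites, all with the parity of p. Its absolute sum is at most

$$\frac{6.88\lambda^2}{p^2}+\frac{10.64}{p^4}<\frac{4.30}{p^2}.\tag{9}$$

The sum of $p^{-2}$ is below 0.22133 over all p ≥ 5, and below 0.09874 over even p ≥ 6. Therefore

$$T_\perp<0.6626+2.02\times0.22133<1.11,\qquad T_\parallel<0.6614+4.30\times0.09874<1.09,$$

which proves (2).

In a finite array, missing islands can only reduce these absolute sums. They do alter the uniform backgrounds represented by $S_\perp$ and $S_\parallel$. By (8) and (9), the resulting error at distance at least D ≥ 4 from the boundary is at most $(2.02b_w+4.30b_n)/D$, which is below 4.5/D mT. This is the boundary contribution included in ε.
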